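\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pcat}{\operatorname{p-cat}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cohomology with compact supports and the proper
Lusternik--Schnirelmann category of open 3-manifolds\footnotetext{
2020 \textit{Mathematics Subject Classification}: 55P57, 55M30, 57K30.
\vskip 4pt
\textit{Keywords}: Proper homotopy, cohomology with compact supports,
Lusternik--Schnirelmann category, open 3-manifold, Whitehead manifold, tame end.}}
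\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Lusternik--Schnirelmann category of a closed 3-manifold depends only on its fundamental group. Its proper analogue for open 3-manifolds has been computed only under restrictions on the topology at infinity. Using cohomology with compact supports and local coefficients, we compute it for every one-ended open 3-manifold. It equals $1$ for $\R^3$, it equals $2$ for the other manifolds built from a ball by adding 1-handles and sphere bundle summands, and it equals $3$ in all remaining cases. In particular, it is determined by the fundamental pro-group, it is maximal for every Whitehead manifold, and it satisfies the Ganea conjecture. The same method gives a tameness criterion for ends of 3-manifolds.
\end{abstract}

\section*{Introduction}

Cohomology with compact supports is the basic algebraic invariant of proper homotopy theory. Garc\'{\i}a-Calcines, Garc\'{\i}a-D\'{\i}az and Murillo showed in \cite{GGM2} that it becomes representable in the category of exterior spaces, so that it behaves formally like ordinary cohomology. A natural test for such an invariant is what it says about open manifolds, and in dimension three it appears to say very little. A \emph{Whitehead manifold}, that is, a contractible open 3-manifold other than $\R^3$, has the same cohomology with compact supports as $\R^3$. We show that, once it is taken with local coefficients on the neighborhoods of infinity, it is strong enough to compute the proper Lusternik--Schnirelmann category of open 3-manifolds.

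We normalize all categories so that a cover by $n+1$ sets gives the value $n$. By a theorem of G\'omez-Larra\~naga and Gonz\'alez-Acu\~na \cite{GG}, a closed 3-manifold has category $1$, $2$ or $3$ according as its fundamental group is trivial, free and non trivial, or not free. Oprea and Rudyak \cite{OR} gave a cohomological proof and deduced the Ganea conjecture for these manifolds. Closed 3-manifolds covered by three cells had been classified by Hempel and McMillan \cite{HM}.

The proper category $\pcat$, in which the half-line $\R_+$ replaces the point, was introduced by Ayala, Dom\'{\i}nguez, M\'arquez and Quintero \cite{ADMQ}. It was compared with covers by half-spaces in \cite{CLQ1}. The proper counterpart of the above theorem has been obtained in special cases. C\'ardenas, Muro and Quintero \cite{CMQ} proved that $\pcat$ is maximal for a class of Whitehead manifolds satisfying irreducibility conditions at infinity. C\'ardenas, Lasheras and Quintero \cite{CLQ2} computed it, through detecting cohomology classes, for certain semistable one-ended 3-manifolds. The values in these papers exceed ours by one.

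Our main result needs no hypothesis of irreducibility, semistability, finite generation or orientability. Call an open 3-manifold \emph{standard} if it is built from a ball by an infinite sequence of steps, each of which adds a collar and at most one 1-handle or one summand which is an $S^2$-bundle over $S^1$. An end is \emph{standard} if it is built in the same way from a closed connected surface (see Definition \ref{standard}). An end is \emph{of surface type} if each of its neighborhoods $N$ contains another one $N'$ such that $\pi_1N'\to\pi_1N$ factors through a group $\pi_1S*F$, with $S$ a closed connected surface and $F$ free.

\begin{theorem}\label{main}
For a one-ended open 3-manifold $W$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\pcat W\le 2$.
\item[(ii)] The group $\pi_1W$ is free and the end of $W$ is of surface type.
\item[(iii)] $W$ is standard.
\end{enumerate}
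Moreover,
$$
\pcat W=\begin{cases}1,&\text{if } W\cong\R^3;\\
2,&\text{if $W$ is standard and } W\not\cong\R^3;\\
3,&\text{otherwise,}\end{cases}
$$
and $\pcat W+1$ is the least number of half-spaces which cover $W$.
\end{theorem}

Thus $\pcat W$ is determined by the fundamental pro-group $\pi_1W\leftarrow\pi_1N_1\leftarrow\pi_1N_2\leftarrow\cdots$. For the category at infinity $\pcat_\infty$, in which only the complement of a compact set has to be covered, the result reads:

\begin{theorem}\label{mainend}
Let $W$ be a one-ended 3-manifold with compact, possibly empty, boundary and without two-sided projective planes. The following are equivalent:
\begin{enumerate}
\item[(i)] $\pcat_\infty W\le 2$.
\item[(ii)] The end of $W$ is of surface type.
\item[(iii)] The end of $W$ is standard.
\end{enumerate}
Always $1\le\pcat_\infty W\le3$, and the value is $1$ if and only if the end has a neighborhood $S^2\times\R_+$. If $H_1(W;\Z_2)$ is finite, then (i)--(iii) hold if and only if the end is tame, that is, it has a neighborhood $S\times\R_+$ with $S$ a closed surface.
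\end{theorem}

The last assertion is a tameness criterion in the spirit of Tucker's \cite{Tu}. For contractible manifolds the two theorems remove the hypotheses of \cite{CMQ}:

\begin{corollary}\label{whitehead}
Every Whitehead manifold $W$ satisfies $\pcat W=\pcat_\infty W=3$.
\end{corollary}

We also compute $\pcat$ for manifolds with several ends and no two-sided projective planes (Corollary \ref{ends}). Finally, we show that the proper Ganea conjecture, studied in \cite{GGM1}, holds for all one-ended open 3-manifolds (Theorem \ref{ganea}).

The proof has two parts. First, duality moves every twisted 2-cycle of a neighborhood of infinity $N$ away from one set of a given cover. If only two sets remain, the functor $H_2(\pi_1N;-)$ is carried by a compact set. For closed manifolds, duality with local coefficients is used in a similar way by Dranishnikov, Katz and Rudyak \cite{DKR}. Second, this finiteness produces arbitrarily small neighborhoods of infinity which have homological dimension one relative to their boundary, and the region between two of them can be identified. The compressions used here are those of the end reductions of Brin and Thickstun \cite{BT}, who described the semistable ends of irreducible 3-manifolds. Our ends need not be semistable or irreducible, and the homological argument takes the place of those hypotheses.

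Section 1 collects definitions and classical facts. Section 2 contains the homological consequences of small category, and Section 3 turns them into a description of the end. In Section 4 we construct the covers and prove the results.

\section{Proper category and 3-manifolds}

We work in the PL category. Manifolds are second countable, submanifolds and subpolyhedra are closed subsets, and one-ended spaces are connected. An \emph{open manifold} is connected, non compact and without boundary. A \emph{half-space} in a 3-manifold is a submanifold homeomorphic to $D^2\times\R_+$. A \emph{sphere bundle} is one of the two $S^2$-bundles over $S^1$.

A closed subset $D$ of a non compact, locally compact polyhedron $X$ is \emph{inessential} if its inclusion is properly homotopic to a composite of proper maps
$$D\stackrel{r}{\longrightarrow}\R_+\stackrel{\alpha}{\longrightarrow}X.$$
The \emph{proper category} $\pcat X$ is the least $n$ such that $X$ is covered by $n+1$ open sets with inessential closures \cite{ADMQ,GM}. The ray $\alpha$ may depend on the set. If only the complement of a compact set has to be covered we obtain $\pcat_\infty X$. By subdividing and by taking regular neighborhoods, one may use covers by inessential subpolyhedra in both definitions.

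A half-space is inessential, and any ray in it may serve as $\alpha$. If $X$ is one-ended, a locally finite disjoint union of balls is inessential for any $\alpha$: contract the balls and join their centers to $\alpha$ by a locally finite family of paths.

For a triangulated 3-manifold $Y$ and $0\le a\le3$, let $P_a(Y)$ be the union of the stars, in the second barycentric subdivision, of the barycenters of the $a$-simplices. These four sets cover $Y$. Each is a locally finite disjoint union of balls, each ball meets $\partial Y$ in a disk or not at all, and $P_3(Y)$ misses $\partial Y$. Hence
\begin{equation}\label{upper}
\pcat_\infty W\le\pcat W\le3
\end{equation}
for every one-ended 3-manifold $W$.

Let $W$ be one-ended with compact boundary. A \emph{neighborhood of infinity} will mean a connected, non compact, 3-dimensional submanifold $N\subset\Int W$ with compact non empty boundary. Then $\overline{W\setminus N}$ is compact, and such neighborhoods can be found outside any compact set.

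\begin{definition}\label{standard}
An \emph{elementary cobordism} is a boundary connected sum $(S\times I)\,\natural\,T$ formed along $S\times1$. Here $S$ is a closed connected surface, and $T$ is a ball, a solid torus, a solid Klein bottle, or a sphere bundle minus an open ball. Its lower boundary is $S\times0$, and its upper boundary is the other boundary component. A \emph{stack} is the union of a sequence of elementary cobordisms, the upper boundary of each being glued to the lower boundary of the next.

The end of $W$ is \emph{standard} if some neighborhood of infinity is an infinite stack. An open manifold $W$ is \emph{standard} if $W\setminus\Int B$ is an infinite stack for some ball $B$.
\end{definition}

If $W$ is the union of a compact manifold $M$ and an infinite stack with pieces $T_1,T_2,\dots$, then
\begin{equation}\label{wedge}
\pi_1W\cong\pi_1M*\pi_1T_1*\pi_1T_2*\cdots,
\end{equation}
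and $\pi_1T_i\cong\Z$ unless $T_i$ is a ball. In particular, a standard manifold with $H_1(W;\Z_2)=0$ is $\R^3$.

A \emph{compression body} is a connected manifold $V$ obtained from the disjoint union of $F\times I$ and some balls by attaching 1-handles away from $\partial_-V=F\times0$. Here $F$ is a closed, possibly empty or disconnected, aspherical surface. The rest $\partial_+V$ of the boundary is connected, and $V$ is a handlebody if $F=\emptyset$. A \emph{0-surgery} removes two open balls from the interior of a manifold and glues in $S^2\times I$. It either forms the connected sum of two components or adds a sphere bundle summand.

Besides the loop theorem and the Poincar\'e conjecture \cite{MT}, we use the following facts about a compact connected 3-manifold $Y$ without two-sided projective planes.

\begin{itemize}
\item[(T1)] $Y$ is a connected sum of balls, sphere bundles, and irreducible manifolds without boundary spheres. The latter have $\pi_2=0$. Consequently, $\pi_2Y$ is generated as a module by finitely many disjoint spheres embedded in $\Int Y$. This follows from the prime decomposition and the sphere and projective plane theorems \cite[Chaps. 3, 4]{He}.
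\item[(T2)] If $Y$ is irreducible and $S$ is an aspherical component of $\partial Y$ for which $\pi_1S\to\pi_1Y$ is an isomorphism, then $Y\cong S\times I$ \cite[Thm. 10.2]{He}.
\end{itemize}

Given a 3-manifold $Y$, let $BY$ be a complex with aspherical components obtained by capping the boundary spheres of $Y$ with balls and attaching further cells of dimension at least $3$. Local systems $A$ on $Y$ and on $BY$ are the same thing. Suppose that $Z$ is a union of closed components of $\partial Y$, none of them a projective plane, and let $BZ\subset BY$ be $Z$ with its spheres capped. We have $H_2(BY,Y;A)=0$ and, on each component, $H_3(BY,Y;A)=\pi_2Y\otimes_{\pi_1Y}A$. Hence
\begin{equation}\label{hopf}
H_2(BY,BZ;A)\cong H_2(Y,Z;A)/\text{spherical classes}.
\end{equation}
A class is \emph{spherical} if it is a finite sum of classes coming from groups $H_2(S^2;f^*A)$, for maps $f\colon S^2\to Y$.

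If a closed surface $\Sigma$ without projective planes splits $Y$ as $Y'\cup_\Sigma Y''$, and each component of $\Sigma$ is $\pi_1$-injective on both sides, then $Y$ is a graph of spaces. The components of $Y'$ and $Y''$ are then $\pi_1$-injective in $Y$, and we may take
\begin{equation}\label{glue}
BY=BY'\cup_{B\Sigma}BY''.
\end{equation}
Finally, a module over a subgroup $\Gamma\le\pi$ is a direct summand of the restriction of its induced module. Thus an additive functor on $\Gamma$-modules, or a natural map between two such functors, vanishes as soon as it vanishes on restrictions of $\pi$-modules.

\section{Cohomology with compact supports and inessential sets}

Let $G$ be an $n$-manifold without boundary, with orientation system $w$, and let $A$ be a local system on $G$. Poincar\'e duality
$$H_q(G;A)\cong H_c^{n-q}(G;A\otimes w)$$
is natural for open inclusions, see for instance \cite[Chap. V]{Br}.

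\begin{lemma}\label{push}
Let $D$ be a subpolyhedron of $G$. If the dual of $x\in H_q(G;A)$ restricts to zero in $H^{n-q}_c(D;A\otimes w)$, then $x$ comes from $H_q(G\setminus D;A)$. This holds for every $x$ if $D$ is inessential in $G$.
\end{lemma}

\begin{proof}
The first assertion is the exactness of $H^*_c(G\setminus D)\to H^*_c(G)\to H^*_c(D)$. If $D$ is inessential then, by proper homotopy invariance, the second map factors through the cohomology with compact supports of $\R_+$. This vanishes for all coefficients.
\end{proof}

In the rest of this section $W$ is a one-ended 3-manifold with compact boundary.

\begin{definition}
A compact subset $K$ of a neighborhood of infinity $N$ \emph{carries} $N$ if $H_2(K;A)\to H_2(BN;A)$ is onto for every $\pi_1N$-module $A$. We consider two conditions on $W$:
\begin{itemize}
\item[(H1)] Every neighborhood of infinity is carried by a compact set.
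\item[(H2)] Every neighborhood of infinity $N$ contains another one $N'$ such that $H_2(N';\Z_2)\to H_2(BN;\Z_2)$ has rank at most one.
\end{itemize}
\end{definition}

\begin{lemma}\label{factor}
Let $N$ be a connected 3-manifold.
\begin{enumerate}
\item[(i)] If $D_1$ and $D_2$ are subpolyhedra which are nullhomotopic in $N$, then $D_1\cup D_2\to BN$ factors up to homotopy through a graph.
\item[(ii)] Let $K$ and $D$ be subpolyhedra with $K$ compact. Assume that $D\to BN$ factors up to homotopy through a CW-complex with finitely many 2-cells. Then there is a compact $L\subset N$ such that, for every $A$, the image of $H_2(K\cup D;A)$ in $H_2(BN;A)$ lies in that of $H_2(L;A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two nullhomotopies factor the map through the unreduced suspension of $D_1\cap D_2$. Its projection to the suspension of $\pi_0(D_1\cap D_2)$, which is a graph, is an isomorphism on $\pi_0$ and $\pi_1$. As $BN$ is aspherical, the map factors through this graph.

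(ii) Let $D\to E\to BN$ be the factorization. Then $K\cup D\to BN$ factors through the homotopy pushout of $K\leftarrow K\cap D\to E$, which again has finitely many 2-cells. These lie in a finite 2-dimensional subcomplex, which supports all cellular 2-cycles for all coefficients. By cellular approximation, this subcomplex maps into a compact subset $L$ of $N$.
\end{proof}

\begin{proposition}\label{surfacetype}
If the end of $W$ is of surface type, then (H1) and (H2) hold.
\end{proposition}

\begin{proof}
Let $\pi_1N'\to\pi_1N$ factor through $\pi_1S*F$. Then $N'\to BN$ factors through a $K(\pi_1S*F,1)$ with at most one 2-cell. This gives (H2). Lemma \ref{factor}(ii), with $D=N'$ and $K=\overline{N\setminus N'}$, gives (H1), because $H_2(N;A)\to H_2(BN;A)$ is onto.
\end{proof}

\begin{proposition}\label{small}
If $\pcat_\infty W\le2$, then (H1) and (H2) hold. If $W$ is open and $\pcat W\le2$, then moreover $H_2(BW;A)=0$ for every $A$.
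\end{proposition}

\begin{proof}
Let $D_0,D_1,D_2$ be inessential subpolyhedra which cover the complement of a compact set, and let $N$ be a neighborhood of infinity. Replace each $D_a$ by its intersection with a sufficiently small neighborhood of infinity $N_1\subset\Int N$. Since the deformations are proper, we may assume that $N_1=D_0\cup D_1\cup D_2$, and that the deformations and their rays, suitably truncated, lie in $\Int N$. Thus each $D_a$ is inessential in $\Int N$. Put $K=\overline{N\setminus N_1}$.

By Lemma \ref{push}, every class in $H_2(N;A)$ comes from $\Int N\setminus D_0$, and hence from $K\cup D_1\cup D_2$. The two parts of Lemma \ref{factor} now give (H1). If $W$ is open and $\pcat W\le2$, the same argument applies with $N=N_1=W$ and $K=\emptyset$. Then all of $H_2(BW;A)$ comes from a graph, so it vanishes.

For (H2) we use $\Z_2$ coefficients. Let $h$ be the proper homotopy from the inclusion of $D_0$ to $\alpha r$. The set $E=D_0\cap\partial N_1$ is compact, so $r(E)\subset[0,t]$ for some $t$. Choose $N'\subset\Int N_1$ disjoint from $h(E\times I)\cup\alpha[0,t]$, and put $K'=\overline{N\setminus N'}$. The inclusion $(D_0,E)\to(N,K')$ factors, up to proper homotopy of pairs, through $(\R_+,[0,t])$. Therefore the restriction
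$$
H_2(N')\cong H^1_c(\Int N')=H_c^1(N,K')\longrightarrow H^1_c(D_0,E)=H^1_c(D_0\cap\Int N_1)
$$
factors through $H^1_c(\R_+,[0,t])=\Z_2$, and its kernel has codimension at most one. By Lemma \ref{push}, applied in $\Int N_1$, a class in this kernel comes from $\Int N_1\setminus D_0\subset D_1\cup D_2$. By Lemma \ref{factor}(i), it vanishes in $H_2(BN)$.
\end{proof}

\section{Flat neighborhoods of infinity}

Until Corollary \ref{global}, $W$ is a one-ended 3-manifold with compact boundary and without two-sided projective planes. Hence every two-sided closed connected surface in $W$ is a sphere or is aspherical.

\begin{definition}
A connected non compact 3-manifold $N$ with compact non empty boundary is \emph{flat} if, for every local system $A$, every class in $H_2(N,\partial N;A)$ is spherical.
\end{definition}

For a neighborhood of infinity this means, by (\ref{hopf}), that $H_2(BN,B\partial N;A)=0$ for every $A$. The proof of the next lemma explains the name.

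\begin{lemma}\label{flat}
Let $N$ be a flat neighborhood of infinity. Then the components of $\partial N$ are $\pi_1$-injective in $N$, and $H_3(BN,B\partial N;A)=0$ for every $A$. In particular, the aspherical components of $\partial N$ are linearly independent in $H_2(BN;\Z_2)$.
\end{lemma}

\begin{proof}
Let $\pi=\pi_1N$. The map $H_2(N,\partial N;A)\to H_1(\partial N;A)$ vanishes on spherical classes, so it is zero. For $A=\Z\pi$ this says that $H_1(\partial\widetilde N)$ injects into $H_1(\widetilde N)=0$. Hence the components of the surface $\partial\widetilde N$ are simply connected, which is the first assertion.

It follows that the preimage of $B\partial N$ in the universal cover of $BN$ has contractible components. So the cellular chain complex of $(BN,B\partial N)$ over $\Z\pi$ has only one non zero homology module, namely $\Delta=\widetilde H_0(\partial\widetilde N)$ in degree one. Thus
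$$H_{q+1}(BN,B\partial N;A)\cong\operatorname{Tor}^{\Z\pi}_q(\Delta,A).$$
By hypothesis this vanishes for $q=1$ and every $A$. Therefore $\Delta$ is a flat module, and it also vanishes for $q=2$. The last assertion follows from the exact sequence of the pair.
\end{proof}

\begin{lemma}\label{enlarge}
Let $N$ be flat. Let $N^*$ be obtained from $N$ by attaching a 2-handle, or by filling some, but not all, of its boundary components with handlebodies. Then $N^*$ is flat.
\end{lemma}

\begin{proof}
After inserting a collar we can write $N^*=U\cup_{\partial N}N$, where $U$ is obtained from a collar of $\partial N^*$ by attaching 0-handles and 1-handles. Then $H_2(U,\partial N^*;A)=0$, so that
$$H_2(N^*,\partial N^*;A)\longrightarrow H_2(N^*,U;A)\cong H_2(N,\partial N;A)$$
is injective. Every element of the target is the image of a spherical class.
\end{proof}

The following is the main step.

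\begin{proposition}\label{exist}
If (H1) holds, every neighborhood of infinity $N$ contains a flat one in its interior.
\end{proposition}

\begin{proof}
For a closed surface $\Sigma$ put $c(\Sigma)=\sum_S(2-\chi(S))^2$, the sum being over its components. Compression along an essential curve decreases $c$, and so does the deletion of an aspherical component. Spheres do not contribute.

By (H1), there are neighborhoods of infinity $O\subset\Int N$ for which $C=\overline{N\setminus O}$ carries $N$. Choose one for which $\Sigma=\partial O$ has the least value of $c$. We prove in four steps that $O$ is flat.

\medskip
\emph{Step 1. The components of $\Sigma$ are $\pi_1$-injective in $C$ and in $O$.}
Otherwise the loop theorem gives a compressing disk. If it lies in $O$, cut $O$ along it and keep the non compact component. The new complement contains $C$, so it carries $N$. If it lies in $C$, move a neighborhood of the disk from $C$ to $O$. Then $C$ is the new complement $C'$ with a 1-handle attached. Hence $H_2(C';A)\to H_2(C;A)$ is onto and $C'$ carries $N$. In both cases $c$ decreases, a contradiction.

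\medskip
\emph{Step 2. The map $j\colon H_2(B\Sigma;A)\to H_2(BO;A)$ is onto for every $\pi_1O$-module $A$.}
By Step 1 and (\ref{glue}), $BN=BC\cup_{B\Sigma}BO$ and $\pi_1O\le\pi_1N$. We must show that the natural map
$$H_2(BO;A)\longrightarrow H_2(BO,B\Sigma;A)$$
vanishes, and for this we may assume that $A$ is a $\pi_1N$-module. By excision, the map then factors through $H_2(BN;A)\to H_2(BN,BC;A)$, which is zero because $C$ carries $N$.

\medskip
\emph{Step 3. The map $j$ is injective.}
The group $H_2(B\Sigma;A)$ is the sum of the groups $H_2(S;A)$ over the aspherical components $S$ of $\Sigma$. Let $x\in\ker j$. Its image in $H_2(O;A)$ is spherical. By (T1), applied to a large compact submanifold, this image comes from a finite union $\mathcal S$ of disjoint spheres in $\Int O$.

Cut $O$ along $\mathcal S$, let $O'$ be the non compact component, and let $R=\overline{O\setminus O'}$. The boundary of $O'$ consists of spheres and of components of $\Sigma$, and $\overline{N\setminus O'}$ carries $N$. By minimality, $\partial O'$ contains every aspherical component of $\Sigma$. Thus $H_2(B\Sigma;A)$ is a summand of the middle term of the exact sequence
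$$
H_3(O',\partial O';A)\longrightarrow H_2(\partial O',O'\cap R;A)\longrightarrow H_2(O',O'\cap R;A)\cong H_2(O,R;A).
$$
The class $x$ maps to zero on the right, since $\mathcal S\subset R$. The group on the left is $H^0_c(O';A\otimes w)=0$, since $O'$ is connected and not compact. Hence $x=0$.

\medskip
\emph{Step 4. Conclusion.}
Take an exact sequence $0\to A'\to F\to A\to0$ with $F$ a free module. As $BO$ is aspherical and $j$ is an isomorphism,
$$H_3(BO;A)\cong H_2(BO;A')\cong H_2(B\Sigma;A')\subset H_2(B\Sigma;F)\cong H_2(BO;F)=0.$$
The inclusion holds because $B\Sigma$ is homotopy equivalent to a 2-complex. Together with Step 3, this gives $H_3(BO,B\Sigma;A)=0$ for every $A$. Consequently the functor $H_2(BO,B\Sigma;-)$ preserves monomorphisms.

Now embed $A$ in an injective $\Z\pi_1O$-module $J$. By Step 2,
$$H_2(BO,B\Sigma;A)\subset H_2(BO,B\Sigma;J)\subset H_1(B\Sigma;J).$$
Let $S$ be an aspherical component of $\Sigma$. The module $J\otimes w$ remains injective over the subgroup $\pi_1S$. By duality on $S$,
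$$H_1(S;J)\cong H^1(\pi_1S;J\otimes w)=0.$$
So $H_2(BO,B\Sigma;A)=0$, and $O$ is flat.
\end{proof}

Next we identify the region between two flat neighborhoods.

\begin{proposition}\label{between}
Let $N$ and $N'\subset\Int N$ be flat neighborhoods of infinity. Then $C=\overline{N\setminus N'}$ is obtained by finitely many 0-surgeries from a disjoint union of compression bodies $V_1,\dots,V_s$ and balls, where:
\begin{itemize}
\item the surfaces $\partial_+V_m$ are the components of $\partial N'$;
\item the surfaces $\partial_-V_m$ make up the aspherical part of $\partial N$;
\item the balls are bounded by the spheres of $\partial N$.
\end{itemize}
\end{proposition}

\begin{proof}
Compress $\partial N'$ inside $C$ for as long as possible. Each compression adds a 2-handle to $N'$. By Lemma \ref{enlarge} we reach a flat neighborhood $N''\subset\Int N$ whose boundary $\Sigma$ is $\pi_1$-injective in $Q=\overline{N\setminus N''}$. The manifold $C$ is $Q$ with 1-handles attached along $\Sigma$.

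By Lemma \ref{flat}, $\Sigma$ is also $\pi_1$-injective in $N''$, so that $BN=BQ\cup_{B\Sigma}BN''$. For every $\pi_1N$-module $A$ we obtain an exact sequence
$$
H_3(BN'',B\Sigma;A)\longrightarrow H_2(BQ,B\partial N;A)\longrightarrow H_2(BN,B\partial N;A).
$$
The first term vanishes by Lemma \ref{flat} and the last one by flatness. Hence so does the middle one.

Decompose the components of $Q$ as in (T1), and let $P$ be an irreducible summand. Write $\partial P=\partial_-P\sqcup\partial_+P$, with $\partial_-P\subset\partial N$ and $\partial_+P\subset\Sigma$. Up to homotopy, $BQ$ is obtained from the disjoint union of the spaces $BP$ by attaching cells of dimension at most one. Also, $B\partial N$ is the union of the surfaces $\partial_-P$ and some contractible components. So $H_2(BP,\partial_-P;A)$ injects into $H_2(BQ,B\partial N;A)=0$. Since $\pi_1P\le\pi_1N$, this vanishing holds for all $\pi_1P$-modules. Since $\pi_2P=0$, formula (\ref{hopf}) gives $H_2(P,\partial_-P;A)=0$. By duality,
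$$H^1(P,\partial_+P;A)=0\quad\text{for every $\pi_1P$-module $A$.}$$

If $\partial_+P=\emptyset$, this says that $\Z$ is a projective $\Z\pi_1P$-module. Then $\pi_1P=1$ and $P\cong S^3$. Otherwise, let $\partial_+\widetilde P$ be the preimage of $\partial_+P$ in the universal cover. Then
$$H^1(P,\partial_+P;A)=\operatorname{Hom}_{\pi_1P}\bigl(\widetilde H_0(\partial_+\widetilde P),A\bigr),$$
and so $\partial_+\widetilde P$ is connected. This means that $\partial_+P$ is connected and that the injection $\pi_1\partial_+P\to\pi_1P$ is onto. By (T2), $P$ is a product running from a component of $\partial N$ to a component of $\Sigma$.

Thus $Q$ is obtained by 0-surgeries from a disjoint union of such products and of balls, one for each sphere of $\partial Q$. These interior surgeries commute with the attachment of the 1-handles along $\Sigma$. The handles turn the products, together with the balls bounded by spheres of $\Sigma$, into the required compression bodies.
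\end{proof}

\begin{theorem}\label{structure}
Assume (H1) and (H2). Then every neighborhood of infinity contains a flat one with connected boundary, and every flat neighborhood of infinity with connected boundary is an infinite stack. In particular, the end of $W$ is standard.
\end{theorem}

\begin{proof}
By Proposition \ref{exist}, choose a flat $N$ in the interior of the given neighborhood. Then choose a flat $N'\subset\Int N$ so small that $H_2(N';\Z_2)\to H_2(BN;\Z_2)$ has rank at most one. Let $V_1,\dots,V_s$ be as in Proposition \ref{between}, and let $V_m^\circ\subset N$ be $V_m$ minus the open balls used in the surgeries.

The boundary of $V_m^\circ$ consists of $\partial_+V_m$, $\partial_-V_m$ and spheres. Hence
$$[\partial_-V_m]=[\partial_+V_m]\in H_2(BN;\Z_2),$$
and all these classes lie in a subspace of dimension at most one. By Lemma \ref{flat}, those with $\partial_-V_m\ne\emptyset$ are linearly independent. So, after renumbering, $V_2,\dots,V_s$ are handlebodies.

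The boundary of $N'\cup V_2^\circ\cup\dots\cup V^\circ_s$ consists of $\partial_+V_1$ and some spheres. Drill out disjoint arcs joining each of these spheres to $\partial_+V_1$. Up to homeomorphism, this has the same effect as capping the spheres. We obtain a neighborhood of infinity inside $N$ which has connected boundary and is homeomorphic to $N'\cup V_2\cup\dots\cup V_s$. It is flat by Lemma \ref{enlarge}.

Now let $N_0$ be any flat neighborhood with connected boundary. Extend it to a sequence of such neighborhoods with $N_{i+1}\subset\Int N_i$ and $\bigcap_iN_i=\emptyset$. In Proposition \ref{between}, applied to $N_i$ and $N_{i+1}$, there is a single compression body $V$. If $\partial N_i$ is aspherical, then $\partial_-V=\partial N_i$. If $\partial N_i$ is a sphere, then $V$ is a handlebody and it is summed with one ball. In both cases $\overline{N_i\setminus N_{i+1}}$ is obtained from $\partial N_i\times I$ by attaching 1-handles on top and adding sphere bundle summands.

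Attaching a 1-handle to a connected boundary amounts to a boundary connected sum with a solid torus or a solid Klein bottle. Adding a sphere bundle summand amounts to a boundary connected sum with the punctured bundle. Hence each $\overline{N_i\setminus N_{i+1}}$ is a finite stack.
\end{proof}

\begin{corollary}\label{global}
Let $W$ be any one-ended open 3-manifold which satisfies (H1) and (H2), and such that $H_2(BW;A)=0$ for every $A$. Then $W$ is standard.
\end{corollary}

\begin{proof}
The essential loop of a two-sided projective plane reverses the orientation of $W$, so it would generate a subgroup of order two in $\pi_1W$. By Shapiro's lemma this contradicts the last hypothesis. So Theorem \ref{structure} applies to $W$.

Let $B$ be a ball and $N=W\setminus\Int B$. Then $H_2(N;A)\to H_2(N,\partial N;A)$ is onto, and $H_2(N;A)$ consists of spherical classes because $\pi_1N=\pi_1W$. Thus $N$ is flat, and hence an infinite stack.
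\end{proof}

\begin{remark}
Condition (H2) cannot be omitted. Join two copies of $S^1\times\R^2$ by an infinite, locally finite family of 0-surgeries. The result is one-ended, has free fundamental group, and has arbitrarily small neighborhoods of infinity with group $\Z^2*\Z^2*F$, where $F$ is free. It satisfies (H1) by Lemma \ref{factor}(ii), but the two tori violate (H2). Its proper category is therefore $3$.
\end{remark}

\section{The proper category of open 3-manifolds}

It remains to cover a stack by three half-spaces. A \emph{coloring} of a closed connected surface is a cover by three disks $\delta_0,\delta_1,\delta_2$ with at least two \emph{triple points}. These are points having a disk neighborhood which the $\delta_a$ divide into three sectors. Every closed connected surface has a coloring: take the three families of stars of a triangulation, and join the disks in each family by bands which avoid two triple points.

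\begin{lemma}\label{pieces}
Each manifold $T$ of Definition \ref{standard} is the union of three balls $B_0,B_1,B_2$ whose intersections with $\partial T$ form a coloring.
\end{lemma}

\begin{proof}
For a ball, take the cone on three lunes of the sphere. Otherwise, divide $S^1$ into three equal arcs $J_0,J_1,J_2$. Each $J_a$ is disjoint from its antipodal arc $-J_a$, and the common endpoint of two arcs is interior to the antipodal arc of the third.

A solid torus or solid Klein bottle is $F\times[-1,1]$, with $F$ an annulus or a M\"obius band. Let $T_+$ and $T_-$ be its halves $F\times[0,1]$ and $F\times[-1,0]$. A sphere bundle is the double of a disk bundle, and we let $T_\pm$ be the two copies. In all cases we have disk bundles $p_\pm\colon T_\pm\to S^1$, and the three sets
$$p_+^{-1}(J_a)\sqcup p_-^{-1}(-J_a),\qquad a=0,1,2,$$
cover the manifold. Each consists of two balls.

In the first two cases each ball meets the boundary in a disk, and there are triple points on $\partial F\times0$ over the endpoints of the arcs. Join the two balls of each set by a neighborhood of a boundary arc which avoids the triple points.

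In a sphere bundle, remove a small open ball centered on a circle where the three sets meet. Then one ball of each set meets the new boundary in a lune. Join it to the other ball by a neighborhood of an interior arc.
\end{proof}

\begin{proposition}\label{cover}
Let $N$ be an infinite stack and let $\delta_0,\delta_1,\delta_2$ be a coloring of $\partial N$. Then $N$ is the union of three half-spaces $H_0,H_1,H_2$ which contain a common ray and satisfy $H_a\cap\partial N=\delta_a$. Every standard manifold is also the union of three half-spaces containing a common ray.
\end{proposition}

\begin{proof}
Consider an elementary cobordism $(S\times I)\,\natural\,T$ and a coloring $\delta_0,\delta_1,\delta_2$ of $S$. Relative to $S\times0$, the homeomorphism type of the cobordism does not depend on the gluing disks or on the gluing map. Indeed, $S$ and $\partial T$ are connected, and a reflection of a disk in $\partial T$ extends over $T$.

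We may therefore glue along neighborhoods of triple points, matching the sectors. Then $(\delta_a\times I)\cup B_a$ is a ball which meets the lower and the upper boundary in one disk each. So it is a copy of $D^2\times I$ with these disks as its ends. The three upper disks form a coloring, since at least one triple point survives from each of $S$ and $\partial T$.

Iterating along the stack, we obtain three copies of $D^2\times\R_+$. They share a ray if one triple point of $\partial N$, continued along the collars, is never used for gluing. For a standard manifold, start from three lunes on the boundary of the initial ball and add their cones.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{mainend}]
By Propositions \ref{small} and \ref{surfacetype}, each of (i) and (ii) implies (H1) and (H2). These imply (iii) by Theorem \ref{structure}. Conversely, (iii) implies (i) by Proposition \ref{cover}. It also implies (ii), because the part of a stack above one of its gluing surfaces $S$ has fundamental group $\pi_1S*F$ with $F$ free.

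A tame end is standard. If the end is standard and $H_1(W;\Z_2)$ is finite, then by (\ref{wedge}) all but finitely many $T_i$ are balls, and the end is tame.

The upper bound is (\ref{upper}), and $S^2\times\R_+$ is the union of two half-spaces. Suppose finally that $\pcat_\infty W\le1$. We use the notation of the proof of Proposition \ref{small}, with $D_2=\emptyset$. By Lemma \ref{push}, all of $H_1(N;\Z_2)$ comes from $K\cup D_1$. The inclusion of this set factors up to homotopy through the finite complex obtained from $K$ by coning off $K\cap D_1$. So $H_1(N;\Z_2)$ is finite, and then so is $H_1(W;\Z_2)$. Hence the end has a neighborhood $S\times\R_+$. Restricting the cover to $S\times\{t\}$ for large $t$ gives $\cat S\le\pcat_\infty W\le1$. Therefore $S=S^2$ and $\pcat_\infty W=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{small} and \ref{surfacetype}, each of (i) and (ii) implies the hypotheses of Corollary \ref{global}, and hence (iii). Conversely, (iii) implies (i) by Proposition \ref{cover}. It implies (ii) by (\ref{wedge}) and the description of the fundamental group of a stack just given.

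Lemma \ref{push} in degree zero shows that $W$ is not inessential in itself, so $\pcat W\ge1$. If $W=D_0\cup D_1$ with both sets inessential, the same lemma shows that $H_1(W;\Z_2)$ comes from $D_1$, so it vanishes. As $W$ is standard, $W\cong\R^3$. Since $\R^3$ is the union of two half-spaces, the formula for $\pcat W$ follows from (\ref{upper}).

A cover by half-spaces has at least $\pcat W+1$ members, and we have attained this bound when $\pcat W\le2$. It remains to cover an arbitrary $W$ by four half-spaces. Enumerate the balls of $P_a(W)$. Since $W$ is one-ended, consecutive balls can be joined by a locally finite family of disjoint arcs whose interiors miss $P_a(W)$. A regular neighborhood of the resulting chain is a half-space which contains $P_a(W)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{whitehead}]
A contractible open 3-manifold $W$ is one-ended and orientable. If $\pcat_\infty W\le2$, its end is of surface type by Theorem \ref{mainend}. Then $W$ is standard by Theorem \ref{main}, and $W\cong\R^3$ by (\ref{wedge}). Otherwise both invariants equal $3$ by (\ref{upper}).
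\end{proof}

With more than one end, the category depends only on the ends.

\begin{corollary}\label{ends}
Let $W$ be an open 3-manifold with $e\ge2$ ends and without two-sided projective planes. If $e$ is infinite, so is $\pcat W$. Otherwise, let $N_1,\dots,N_e$ be disjoint one-ended neighborhoods of the ends, and let $c_i=\pcat_\infty N_i$, as given by Theorem \ref{mainend}. Then
$$\pcat W+1=\sum_{i=1}^e(c_i+1).$$
\end{corollary}

\begin{proof}
An inessential set accumulates only at the end determined by its ray. This proves the first assertion and the inequality $\ge$. For the converse, shrink each $N_i$ so that it is a stack if $c_i=2$ and is $S^2\times\R_+$ if $c_i=1$. Then $N_i$ is the union of $c_i+1$ inessential sets. Let $M=W\setminus\bigcup_i\Int N_i$, and assume that $c_1$ is the largest $c_i$.

If $c_1=3$, cover $M\cup N_1$ by the four sets $P_a(M\cup N_1)$.

If $c_1=2$, choose a coloring of $\partial N_1$ with $\delta_a\supset P_a(M)\cap\partial N_1$, and take $H_a\subset N_1$ as in Proposition \ref{cover}. The three sets $H_a\cup P_a(M)$ are inessential. So is the disjoint union of $P_3(M)$ with one of the half-spaces covering $N_2$.

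If $c_1=1$, then $W$ is a closed manifold $Y$ minus points $y_1,\dots,y_e$. Place $y_1$ in the interior of the surface $P_0(Y)\cap P_1(Y)$, and the other points in the interior of $P_2(Y)\cap P_3(Y)$. For $i\ge3$, remove a small open ball around $y_i$ from these sets, and cover the punctured closed ball by two half-spaces. What remains of each $P_a(Y)$ in $W$ is the disjoint union of a half-space and finitely many balls, so it is inessential.

In each case we have used $\sum_i(c_i+1)$ sets.
\end{proof}

Our last result is the proper analogue of the theorem of Oprea and Rudyak \cite{OR}.

\begin{theorem}\label{ganea}
For every one-ended open 3-manifold $W$ and every $k\ge1$,
$$\pcat(W\times S^k)=\pcat W+1.$$
\end{theorem}

\begin{proof}
By \cite[\S2]{GM}, if $W$ is covered by $m+1$ open sets whose closures deform to one and the same ray, then $\pcat(W\times Y)\le m+\cat Y$ for every compact connected polyhedron $Y$. Such covers exist with $m=\pcat W$: use two half-spaces for $\R^3$, Proposition \ref{cover} for the other standard manifolds, and the sets $P_a(W)$ otherwise. This gives the inequality $\le$.

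For the converse we may assume that $n=\pcat(W\times S^k)\le3$. Cover $W\times S^k$ by inessential subpolyhedra $D_0,\dots,D_3$, with $D_2=\emptyset$ if $n\le2$ and also $D_1=\emptyset$ if $n\le1$.

Follow the proof of Proposition \ref{small}, multiplying $N,N_1,N',K$ and $K'$ by $S^k$, and mapping to $BN$ through the projection. Replace a class $x\in H_2(N;A)$ by $x\times[S^k]$, whose dual still has degree one. That proof shows that $x\times[S^k]$ comes from a class $y$ of $Y\cup D_3$ in each of the following cases:
\begin{itemize}
\item $Y=(K\times S^k)\cup D_1\cup D_2$, and $x$ is arbitrary;
\item $Y=D_1\cup D_2$, and $x$ lies in a subspace of $H_2(N';\Z_2)$ of codimension at most one;
\item $Y=D_1\cup D_2$, $N=W$, and $x$ is arbitrary.
\end{itemize}
The pullback $s$ of the generator of $H^k(S^k;\Z)$ vanishes on $D_3$. Hence it lifts to
$$H^k(Y\cup D_3,D_3)\cong H^k(Y,Y\cap D_3),$$
and $s\cap y$ comes from $H_2(Y;A)$. This class projects to $\pm x$. As before, Lemma \ref{factor} gives (H1), (H2) and $H_2(BW;A)=0$ for every $A$. So $W$ is standard by Corollary \ref{global}, and $\pcat W\le2$. This settles the case $n=3$.

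For $N=W$ the same argument works in every degree $q$. It shows that each class in $H_q(W;\Z_2)$ is the projection of a class of $D_1\cup D_2$. Taking $q=0$ rules out $n\le1$. If $n=2$, taking $q=1$ gives $H_1(W;\Z_2)=0$, so that $W\cong\R^3$ and $\pcat W=1$.
\end{proof}

\end{document}
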